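\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bs}{\boldsymbol}
\newcommand{\Rs}{\mathcal{R}_{\mathsf{Secure}}}
\newcommand{\Pc}{P_{\mathsf{cor}}}
\newcommand{\Ex}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{The Rate Region of Perfectly Secure Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the rate region of zero-error, perfectly secure index coding in terms of the conventional index coding region. Mojahedian, Aref and Gohari showed that, with one common key and one private key per receiver, a generalized one-time pad is optimal up to a multiplicative constant. We remove the constant: this strategy attains the whole region. We then allow independent keys shared with arbitrary groups of receivers, and an eavesdropper who knows some of the messages. We prove that every code, even a non-linear and randomized one, can be replaced by a zero-error, perfectly secure code that uses each key only as a one-time pad. The replacement is one-shot, and its cost is explicit. For a zero-error, perfectly secure code, the cost is a logarithmic number of bits per key. This gives the exact region of the general model, a strong converse, the exponent of correct decoding, and the trade-off between key and leakage. In particular, weak secrecy with vanishing error achieves no more than perfect secrecy with zero error.
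\end{abstract}

\section{Introduction}
\label{sec:intro}

In index coding, a transmitter holds messages $M_1,\ldots,M_t$ and serves $t$ receivers over a noiseless broadcast link. Receiver $i$ asks for $M_i$ and already knows some of the other messages. Coding can turn this knowledge into a shorter transmission. For instance, if each receiver lacks only its own message, the sum of all the messages serves everyone. The problem goes back to Birk and Kol \cite{BK}.

The best scalar linear code is described by min-rank \cite{BBJK}, but non-linear codes can be much shorter \cite{LS}. The rate region is known for up to five messages \cite{ABKSW}, and it is the same under zero error and vanishing error \cite{LE}. In general, index coding is as hard as network coding \cite{EEL}. For a variant that contains index coding as a special case, the natural goal is therefore to express its region through the conventional one.

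Mojahedian, Aref and Gohari \cite{MAG} combined index coding with Shannon's cipher system \cite{Sh}. In their model the transmitter shares a common key with all the receivers and a private key with each of them, and the broadcast must be independent of the messages. Their \emph{generalized one-time pad} encrypts a part of each message with the private key, and encrypts an index code for the rest with the common key. Their main theorem says that this strategy is optimal up to a multiplicative constant. It identifies the cone generated by the secure rate region, and so settles how much key is needed when public communication is free. It leaves open how far the region extends along each ray of the cone, that is, how long the broadcast must be. An unspecified constant also appears in their passage from vanishing error to zero error. In \cite{MGA}, the same authors proved for wireline networks that weak secrecy with vanishing error is equivalent to perfect secrecy with zero error if the codes are linear. For non-linear codes, they proved the equivalence of weak and strong secrecy.

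Other work has considered different security requirements. Eavesdroppers with side information are studied in \cite{DSC,OVKY,LVKS}. The least leakage to such an eavesdropper, without keys and with no limit on the broadcast length, is found in \cite{LOYSKJ}. Keys shared with groups of receivers appear in private index coding \cite{NRMDKP} and in secure groupcast \cite{Sun}, where the adversaries hold keys themselves. It is standard that one-time pads turn shared keys into secret links. In general networks, keys and public discussion can be strictly more useful than such links \cite{KFT,ACKTZZ}. To our knowledge, the result of \cite{MAG} has remained the best general description of the region in their model.

The aim of this paper is to find that region exactly, and we do so in a wider model. Theorem~\ref{thm:basic} shows that the generalized one-time pad attains the entire secure region. Theorem~\ref{thm:oneshot} is its one-shot form. It has an additive loss of $O(t\log n)$ bits, where $n$ is the total length, and we show that a loss of order $t$ can be necessary. Theorems~\ref{thm:layer} and~\ref{thm:general} treat arbitrary patterns of independent keys and an eavesdropper with side information; the latter extension was proposed in \cite{MAG}. Theorem~\ref{thm:var} describes what is gained by allowing errors or leakage.

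The converse rests on exchanging the roles of the broadcast and the keys. We freeze one value of the broadcast. The transmitter then \emph{chooses} key values that make this value decode correctly, and sends its choices under one-time pads. The main step is to show that the choices can be confined to short lists, whose descriptions together are hardly longer than the original broadcast. Several tools are borrowed. Covering by random translates is used as in \cite{AHLSW,LE}. Freezing a codeword and the augmented problem of Theorem~\ref{thm:general} are adapted from \cite{EEL}. Sorting the sections of a set by their dyadic density is a standard device; compare \cite{ANSTV}.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. They are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} closes with open questions.

\textbf{Notation.} Logarithms are in base two, $\mathbb N=\{0,1,\ldots\}$, $[t]=\{1,\ldots,t\}$, $[a]_+=\max\{a,0\}$ and $X_S=(X_i:i\in S)$. Vectors are bold, rounding acts on each entry, and $\|\bs x\|$ is the sum of the entries of a non-negative vector. The density $\mu(A)$ of a subset $A$ of a finite set $\mathcal Z$ is $|A|/|\mathcal Z|$. If $A\subseteq\mathcal Z\times\mathcal Z'$, its section at $z$ is $A_z=\{z':(z,z')\in A\}$. A \emph{conventional code} is a deterministic zero-error index code with no keys and no secrecy requirement.

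\section{System Model}
\label{sec:model}

There are $t$ messages $\bs M=(M_1,\ldots,M_t)$ and $s+1$ keys $\bs K=(K_0,\ldots,K_s)$, all known to the transmitter. Receiver $i$ wants $M_i$ and knows $M_{S_i}$ and $K_{T_i}$, where $S_i\subseteq[t]\setminus\{i\}$ and $0\in T_i\subseteq\{0,\ldots,s\}$. Thus $K_0$ is a common key. Any key may have length zero. The eavesdropper hears the broadcast and knows $U=M_E$ for some $E\subseteq[t]$. The other messages, $V=M_{[t]\setminus E}$, are to be hidden. The sets $S_i$, $T_i$ and $E$ are fixed and known to everyone.

The \emph{basic model} is the case $s=t$, $T_i=\{0,i\}$, $E=\emptyset$. This is the model of \cite{MAG}.

\begin{mydef}[Code]
A code specifies finite alphabets $\mathcal M_i$, $\mathcal K_j$ and $\mathcal C$. The messages and keys are mutually independent and uniform on their alphabets. The code has the following parts.

1- Encoder: a conditional pmf $P(c|\bs m,\bs k)$, from which the broadcast $C\in\mathcal C$ is drawn.

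2- Decoders: functions $g_i$ that produce the estimates $\hat M_i=g_i(C,M_{S_i},K_{T_i})$.

3- Lengths and rates: we put $l_i=\log|\mathcal M_i|$, $l_{k_j}=\log|\mathcal K_j|$ and $l=\log|\mathcal C|$, and write $\bs l=(l_1,\ldots,l_t)$ and $\bs l_k=(l_{k_0},\ldots,l_{k_s})$. When $l\geq1$, the rate vector is $(\bs r,\bs r_k)=(\bs l/l,\bs l_k/l)$.
\end{mydef}

We write $\mathcal M=\prod_i\mathcal M_i=\mathcal U\times\mathcal V$, where an empty product is a single point. We regard each $\mathcal M_i$ as a cyclic group.

\begin{mydef}[Reliability and Secrecy]
Let $\Pc=\Pr[\hat{\bs M}=\bs M]$. The leakage density and the leakage are
\[
\imath=\log\frac{P(C|U,V)}{P(C|U)},\qquad I=\Ex[\imath]=I(V;C|U).
\]
Let $\delta$ be the total variation distance between $P_{UVC}$ and $P_VP_{UC}$. A code is zero-error if $\Pc=1$, and perfectly secure if $I=0$. For $\lambda\geq0$ and $0<p\leq1$, it is $(\lambda,p)$-good if
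\[
\Pr[\hat{\bs M}=\bs M\ \text{and}\ \imath\leq\lambda]\geq p .
\]
\end{mydef}

A zero-error, perfectly secure code is $(0,1)$-good. The $N$-fold independent repetition of a $(\lambda,p)$-good code is $(N\lambda,p^N)$-good. Zero error and perfect secrecy for uniform messages imply the same properties for every message distribution, as required in \cite{MAG}.

\begin{mydef}[Rate Regions]
$\Rs$ is the closure of the set of rate vectors of zero-error, perfectly secure codes. $\mathcal R$ is the closure of the set of message rate vectors of conventional codes.
\end{mydef}

\begin{remark}
It is convenient to describe $\mathcal R$ by a function. For $\bs a\in\mathbb N^t$, let $L(\bs a)$ be the least number of bits in a conventional code for messages of $a_1,\ldots,a_t$ bits. This function is monotone and subadditive, and $L(\bs a)\leq\|\bs a\|$. Hence
\[
\beta(\bs r)=\lim_{N\to\infty}\frac{L(\lceil N\bs r\rceil)}{N}
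\]
exists, and $\beta$ is monotone, positively homogeneous, subadditive and continuous. Repeating a conventional code shows that its lengths satisfy $\beta(\bs l)\leq l$. It follows that $\mathcal R=\{\bs r\geq 0:\beta(\bs r)\leq1\}$, so $\beta$ and $\mathcal R$ determine each other.
\end{remark}

\begin{remark}
\label{rem:pad}
Zero error and perfect secrecy are preserved when we shrink the message alphabets, append unused bits to the keys, or append constant bits to the broadcast. So $(\bs r,\bs r_k)\in\Rs$ as soon as there are such codes with $l_i\geq Nr_i$, $l_{k_j}\leq Nr_{k_j}+o(N)$ and $l\leq N+o(N)$.
\end{remark}

\section{Main Results}
\label{sec:main}

\subsection{One-Time Pad Strategies}

The following codes keep coding and encryption separate.

\begin{mydef}[Layered Pad]
A layered pad with lengths $\bs x=(x_*,x_0,\ldots,x_s)\in\mathbb N^{s+2}$ consists of functions $f_*:\mathcal U\to\{0,1\}^{x_*}$ and $f_j:\mathcal M\to\{0,1\}^{x_j}$ for $0\leq j\leq s$, called layers. For every $i$, the message $m_i$ must be determined by $m_{S_i}$, $f_*(u)$ and $(f_j(\bs m):j\in T_i)$. The key $K_j$ has $x_j$ bits, and the broadcast is
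\begin{equation}
\label{eq:pad}
C=\big(f_*(U),\,f_0(\bs M)\oplus K_0,\,\ldots,\,f_s(\bs M)\oplus K_s\big).
\end{equation}
\end{mydef}

A layered pad is deterministic and zero-error, and it broadcasts $\|\bs x\|$ bits. It is perfectly secure because, given $\bs M$, all parts of $C$ except $f_*(U)$ are jointly uniform.

\begin{mydef}[Generalized One-Time Pad \cite{MAG}]
In the basic model, a generalized one-time pad with lengths $(y_0,\bs y)$, where $\bs y=(y_1,\ldots,y_t)$, is the following layered pad. Each $M_i$ is written with $\lceil l_i\rceil$ bits, and layer $i$ consists of the first $y_i\leq\lceil l_i\rceil$ of them. Layer $0$ is a conventional code of $y_0$ bits for the remaining bits of the messages. The layer $f_*$ is empty.
\end{mydef}

\subsection{Exact optimality of the generalized one-time pad}

\begin{theorem}
\label{thm:basic}
In the basic model, a non-negative vector $(\bs r,\bs r_k)$ belongs to $\Rs$ if and only if there is $\bs y\in\mathbb R^t$ such that
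\begin{align}
0\leq y_i&\leq\min\{r_i,r_{k_i}\},\qquad i\in[t],\label{eq:c1}\\
\beta(\bs r-\bs y)&\leq r_{k_0},\label{eq:c2}\\
\beta(\bs r-\bs y)+\|\bs y\|&\leq1.\label{eq:c3}
\end{align}
Every point of $\Rs$ is achieved by generalized one-time pads.
\end{theorem}

\begin{remark}
Conditions \eqref{eq:c1} and \eqref{eq:c2} are homogeneous. They can be met exactly when $\beta([r_1-r_{k_1}]_+,\ldots,[r_t-r_{k_t}]_+)\leq r_{k_0}$, which is the cone found in \cite[Theorem 1]{MAG}. Condition \eqref{eq:c3} supplies the missing constant. For a point of this cone with $\bs r\neq\bs 0$, the largest $\alpha$ with $\alpha\cdot(\bs r,\bs r_k)\in\Rs$ is given by
\[
1/\alpha=\min\{\beta(\bs r-\bs y)+\|\bs y\|:\ \bs y\text{ satisfies \eqref{eq:c1} and \eqref{eq:c2}}\}.
\]
The minimizer may leave part of the private keys unused.
\end{remark}

The secure region is thus explicit whenever $\mathcal R$ is, for example when $t\leq5$ \cite{ABKSW}. The next case shows how a common key saves public communication.

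\begin{corollary}
\label{cor:clique}
In the basic model with $S_i=[t]\setminus\{i\}$ for all $i$, the region $\Rs$ is given by
\[
r_i\leq r_{k_0}+r_{k_i}\quad(i\in[t]),\qquad
\sum_{i\in J}r_i\leq1+(|J|-1)r_{k_0}\quad(\emptyset\neq J\subseteq[t]).
\]
\end{corollary}

Theorem~\ref{thm:basic} comes from a one-shot statement. For a $(\lambda,p)$-good code, define
\begin{equation}
\label{eq:delta}
d=s+3,\qquad h=\Big\lceil\log\Big(\|\bs l\|+l+\log\frac1p+2d\Big)\Big\rceil,\qquad\Delta=2dh+1 .
\end{equation}
For the $N$-fold repetition of a fixed code, with $p^N$ in place of $p$, we have $\Delta=O(\log N)$.

\begin{theorem}
\label{thm:oneshot}
Consider the basic model.
\begin{enumerate}
\item[(a)] For every $(\lambda,p)$-good code, there is a generalized one-time pad for the same messages with $y_i\leq\lceil l_{k_i}\rceil$ for $i\in[t]$, and
\[
y_0\leq l_{k_0}+\lambda+\log\frac1p+2\Delta,\qquad
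y_0+\|\bs y\|\leq l+\log\frac1p+2\Delta .
\]
\item[(b)] For every $t$ divisible by five, there are side information sets and a zero-error, perfectly secure code with
\[
l_i=12,\quad l_{k_i}=11\quad(i\in[t]),\qquad l_{k_0}\leq0.51t+\log t+6,\qquad l=l_{k_0}+11t,
\]
such that every generalized one-time pad for these messages with $y_1,\ldots,y_t\leq11$ has $y_0\geq0.53t$.
\end{enumerate}
\end{theorem}

In part (b) we have $\Delta=O(t\log t)$, so the additive term in the bound on $y_0$ is optimal up to a logarithmic factor. For linear codes there is no such loss \cite[Theorem 2]{MAG}. Part (b) shows that this exact one-shot statement fails for non-linear codes.

\subsection{Arbitrary key patterns and an informed eavesdropper}

In \cite{MAG}, linear codes for the basic model are brought to the form \eqref{eq:pad} by row reduction. The next theorem does this for all codes, and for any choice of $S_i$, $T_i$ and $E$.

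\begin{theorem}
\label{thm:layer}
For every $(\lambda,p)$-good code, there is a layered pad for the same messages with $x_j\leq\lceil l_{k_j}\rceil$ for $j\in[s]$, and
\[
x_0\leq l_{k_0}+\lambda+\log\frac1p+\Delta,\qquad
\|\bs x\|\leq l+\log\frac1p+\Delta .
\]
\end{theorem}

To describe the resulting region, we define the \emph{augmented problem}. It is a conventional index coding problem with the $t+s+2$ messages $M_1,\ldots,M_t,Z_*,Z_0,\ldots,Z_s$, each wanted by one receiver:
\begin{itemize}
\item the receiver of $M_i$ knows $M_{S_i}$, $Z_*$ and $Z_{T_i}$;
\item the receiver of $Z_*$ knows $M_E$;
\item the receiver of $Z_j$, for $0\leq j\leq s$, knows $M_1,\ldots,M_t$.
\end{itemize}
Let $\beta^+(\bs r,\bs x)$ be the function $\beta$ of this problem. Let $\mathcal Q$ be the set of non-negative triples $(\bs r,\bs r_k,\rho)$ for which some real $\bs x=(x_*,x_0,\ldots,x_s)\geq0$ satisfies
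\begin{equation}
\label{eq:Q}
x_j\leq r_{k_j}\quad(0\leq j\leq s),\qquad\beta^+(\bs r,\bs x)\leq\|\bs x\|\leq\rho .
\end{equation}
The set $\mathcal Q$ is a cone. It is closed, since $\beta^+$ is continuous and $\|\bs x\|\leq\rho$. It is also monotone: a triple stays in $\mathcal Q$ when $\bs r$ decreases or when $\bs r_k$ or $\rho$ increases.

\begin{theorem}
\label{thm:general}
For any sets $S_i$, $T_i$ and $E$,
\[
\Rs=\{(\bs r,\bs r_k):(\bs r,\bs r_k,1)\in\mathcal Q\},
\]
and every point of this region is achieved by layered pads.
\end{theorem}

\subsection{Relaxing the security and reliability constraints}

Let $\bs e_0=(1,0,\ldots,0)$ be the direction of the common key. Let $\phi(x)=x-(1-2^{-x})\log e$. This function is convex, vanishes at zero, and is positive elsewhere.

\begin{theorem}
\label{thm:var}
Fix any sets $S_i$, $T_i$, $E$ and a non-negative vector $(\bs r,\bs r_k)$.
\begin{enumerate}
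\item[(a)] If $(\bs r,\bs r_k)\notin\Rs$, there is $\gamma>0$ such that every code whose rate vector is within $\gamma$ of $(\bs r,\bs r_k)$ in each entry satisfies
\[
\Pc\leq\delta+2^{1-\gamma l}\qquad\text{and}\qquad\Pc\leq\frac{I}{\phi(\gamma)\,l}+2^{-\gamma l}.
\]
\item[(b)] Let $P_N$ be the supremum of $\Pc$ over perfectly secure codes with $l_i=\lceil Nr_i\rceil$, $l_{k_j}\leq Nr_{k_j}$ and $l\leq N$. Then
\[
\lim_{N\to\infty}\frac1N\log\frac1{P_N}=\min\{\eta\geq0:(\bs r,\bs r_k+\eta\bs e_0,1+\eta)\in\mathcal Q\}.
\]
\item[(c)] Let $\lambda\geq0$. There is a sequence of codes with rate vectors tending to $(\bs r,\bs r_k)$, with $l\to\infty$, $\Pc\to1$ and $\limsup I/l\leq\lambda$, if and only if $(\bs r,\bs r_k+\lambda\bs e_0)\in\Rs$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $l\geq1$, the second bound in (a) shows that $\Pc\to1$ and $I/l\to0$ cannot both hold outside $\Rs$. So weak secrecy with vanishing error gives exactly $\Rs$, and one may take $\alpha=1$ in \cite[Theorem 3(b)]{MAG}. For long codes the conclusion is stronger: outside $\Rs$, weak secrecy forces $\Pc\to0$. Part (c) says that a bit of leakage is worth exactly a bit of common key.
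\end{remark}

The proofs rely on three lemmas. The first uses the following notion, which says that a point of a set can be chosen one coordinate at a time, with many options at every step.

\begin{mydef}[Thick Set]
Let $A\subseteq\mathcal Z_1\times\cdots\times\mathcal Z_n$ and $\bs w\in\mathbb N^n$. For $n=0$, the set $A$ is thick if it is non-empty. For $n\geq1$, it is $\bs w$-thick if the set of $z\in\mathcal Z_1$ for which $A_z$ is $(w_2,\ldots,w_n)$-thick has density at least $2^{-w_1}$.
\end{mydef}

Given a code and $c\in\mathcal C$, let
\[
A^c=\{(u,v,\bs k):g_i(c,m_{S_i},k_{T_i})=m_i\text{ for all }i\}\subseteq\mathcal U\times\mathcal V\times\mathcal K_0\times\cdots\times\mathcal K_s,
\]
where $\bs m=(u,v)$. This product has $d$ factors.

\begin{lemma}
\label{lem:thick}
For every $(\lambda,p)$-good code, there are $c\in\mathcal C$, $a,b\in\mathbb N$ and $\bs q=(q_0,\ldots,q_s)\in\mathbb N^{s+1}$ such that $A^c$ is $(a,b,\bs q)$-thick and
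\[
a+b+\|\bs q\|\leq l+\log\frac1p+dh+1,\qquad b\leq\lambda+\log\frac1p+dh+1 .
\]
\end{lemma}

The second lemma is the usual covering argument \cite{AHLSW,LE}. Call $D\subseteq\mathcal M$ \emph{decodable} if, on $D$, each $m_i$ is a function of $m_{S_i}$.

\begin{lemma}
\label{lem:hit}
Let $w,h\in\mathbb N$.
\begin{enumerate}
\item[(a)] Given at most $2^{2^h}$ subsets of a finite set $\mathcal Z$, each of density at least $2^{-w}$, there is $B\subseteq\mathcal Z$ with $|B|\leq2^{w+h}$ that meets all of them.
\item[(b)] If $\log|\mathcal M|\leq2^h$ and $D\subseteq\mathcal M$ has density at least $2^{-w}$, there is a map $\bs\tau:\mathcal M\to\mathcal M$ with at most $2^{w+h}$ values such that $\bs m+\bs\tau(\bs m)\in D$ for all $\bs m$. If $D$ is decodable, there is a conventional code of $w+h$ bits for $\mathcal M$.
\end{enumerate}
\end{lemma}

The third lemma connects codes with the cone $\mathcal Q$.

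\begin{lemma}
\label{lem:cone}
\begin{enumerate}
\item[(a)] The lengths of every $(\lambda,p)$-good code satisfy
\[
\Big(\bs l,\ \bs l_k+\big(\lambda+\log\tfrac1p\big)\bs e_0,\ l+\log\tfrac1p\Big)\in\mathcal Q .
\]
\item[(b)] If $(\bs r,\bs r_k,\rho)\in\mathcal Q$, there are layered pads for messages of $\lceil Nr_i\rceil$ bits with $x_j\leq Nr_{k_j}+o(N)$ for $0\leq j\leq s$ and $\|\bs x\|\leq N\rho+o(N)$.
\end{enumerate}
\end{lemma}

\section{Proofs}
\label{sec:proofs}

The logical order is as follows. Lemmas~\ref{lem:thick} and~\ref{lem:hit} are proved directly and give Theorem~\ref{thm:layer}. That theorem gives Theorem~\ref{thm:oneshot}(a), and hence Theorem~\ref{thm:basic}. It also gives Lemma~\ref{lem:cone}, and hence Theorems~\ref{thm:general} and~\ref{thm:var}.

\subsection{Proof of Theorem \ref{thm:basic}}

\textbf{Achievability:} Let $\bs y$ satisfy \eqref{eq:c1}--\eqref{eq:c3}. Take messages of $\lceil Nr_i\rceil$ bits and put $\lfloor Ny_i\rfloor$ bits of $M_i$ in layer $i$. The remaining bits have a conventional code of $N\beta(\bs r-\bs y)+o(N)$ bits. By \eqref{eq:c1}--\eqref{eq:c3}, this generalized one-time pad meets the conditions of Remark~\ref{rem:pad}.

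\textbf{Converse:} The set of vectors for which \eqref{eq:c1}--\eqref{eq:c3} can be solved is closed, because $\beta$ is continuous and $\|\bs y\|\leq1$. So it suffices to consider the rate vector of a single zero-error, perfectly secure code. Apply Theorem~\ref{thm:oneshot}(a), with $\lambda=0$ and $p=1$, to its $N$-fold repetition. We get $(y_0^{(N)},\bs y^{(N)})$ with
\begin{align*}
0\leq y_i^{(N)}&\leq\min\{\lceil Nl_i\rceil,\lceil Nl_{k_i}\rceil\},\qquad i\in[t],\\
\beta\big(\lceil N\bs l\rceil-\bs y^{(N)}\big)\leq y_0^{(N)}&\leq Nl_{k_0}+O(\log N),\\
y_0^{(N)}+\|\bs y^{(N)}\|&\leq Nl+O(\log N).
\end{align*}
Divide by $Nl$. Any limit point $\bs y$ of the bounded sequence $\bs y^{(N)}/(Nl)$ satisfies \eqref{eq:c1}--\eqref{eq:c3}.\qed

\textbf{Proof of Corollary \ref{cor:clique}:} Here $\beta(\bs r)=\max_ir_i$. Suppose that $\bs y$ satisfies \eqref{eq:c1}--\eqref{eq:c3}, and put $b=\beta(\bs r-\bs y)\leq r_{k_0}$. Then $r_i\leq b+y_i$, which gives the first family of inequalities. Summing over $J$ gives $\sum_{i\in J}r_i\leq|J|b+\|\bs y\|\leq1+(|J|-1)b$, and hence the second.

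Conversely, take $y_i=[r_i-r_{k_0}]_+$. The first family gives \eqref{eq:c1}, and \eqref{eq:c2} is clear. If $J=\{i:y_i>0\}$ is non-empty, the inequality for this $J$ is \eqref{eq:c3}. Otherwise, \eqref{eq:c3} follows from the inequalities with $|J|=1$.\qed

\subsection{Proof of Theorem \ref{thm:oneshot}}

\subsubsection{Proof of part (a)}
Take the layered pad given by Theorem~\ref{thm:layer}. As $E=\emptyset$, its layer $f_*$ is constant. We must replace the private layers by plain message bits. Without layer $i$, receiver $i$ can still narrow $M_i$ down to $2^{x_i}$ candidates, by trying every value of that layer. We thin out the message alphabets until one candidate is left. This is a one-shot form of the random coding step in \cite[Lemma 1]{MAG}.

Let $n_i=[\lfloor l_i\rfloor-x_i-h]_+$. Choose maps $\sigma_i:\{0,1\}^{n_i}\to\mathcal M_i$, all of whose values are independent and uniform. For $\bs a\in\prod_i\{0,1\}^{n_i}$, write $\bs\sigma(\bs a)=(\sigma_i(a_i))_{i\in[t]}$. Let $\Lambda_i(\bs a)$ be the list of candidates that receiver $i$ computes from $f_0(\bs\sigma(\bs a))$ and $\bs\sigma(\bs a)_{S_i}$. This list contains $\sigma_i(a_i)$. Call $\bs a$ \emph{clean} if there is no $i$ and no $a_i'\neq a_i$ with $\sigma_i(a_i')\in\Lambda_i(\bs a)$.

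Fix $\bs a$. For $a_i'\neq a_i$, the value $\sigma_i(a_i')$ is independent of $\bs\sigma(\bs a)$, and hence of $\Lambda_i(\bs a)$. Since $2^h\geq2d\geq2t$,
\[
\Pr[\bs a\text{ is not clean}]\leq\sum_{i=1}^t(2^{n_i}-1)2^{x_i-l_i}\leq t2^{-h}\leq\frac12 .
\]
So we can fix maps for which at least half of all $\bs a$ are clean. Among the clean $\bs a$, keep those with the most frequent value of $f_0(\bs\sigma(\bs a))$. They form a set $D$ of density at least $2^{-x_0-1}$. On $D$, the list $\Lambda_i(\bs a)$ is determined by $a_{S_i}$, and $a_i$ is the only string that $\sigma_i$ maps into it. Thus $D$ is decodable. Since $\sum_in_i\leq2^h$, Lemma~\ref{lem:hit}(b) gives a conventional code of $x_0+1+h$ bits for messages of $n_1,\ldots,n_t$ bits.

Now let $y_i=\min\{x_i,\lceil l_i\rceil\}$. After the first $y_i$ bits of $M_i$ are removed, between $n_i$ and $n_i+h+1$ bits remain. Encode $n_i$ of them with the code just found, and append the others uncoded. This is a conventional code for the remaining bits, of length
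\[
y_0\leq x_0+(t+1)(h+1)\leq x_0+\Delta .
\]
Together with $y_i\leq x_i$, the bounds of Theorem~\ref{thm:layer} give the claim.

\subsubsection{Proof of part (b)}
Arrange the receivers in $t/5$ disjoint cycles of length five. Receiver $i$ knows the messages of its predecessor $i^-$ and its successor $i^+$.

\emph{The code:} Let $\mathcal M_i=\mathbb Z_{4096}$, and write $m_i=64a_i+b_i$ with digits $a_i,b_i\in\{0,\ldots,63\}$. Put $e_i(\bs m)=(a_{i^+}-b_i)\bmod64$, and let $D$ be the set of $\bs m$ with $e_i(\bs m)\leq44$ for all $i$. The $t$ values $e_i(\bs M)$ involve disjoint pairs of digits, so they are independent and uniform. Therefore $\mu(D)=(45/64)^t\geq2^{-0.51t}$. Lemma~\ref{lem:hit}(b) gives a shift $\bs\tau(\bs m)$ with $\bs m'=\bs m+\bs\tau(\bs m)\in D$, which can be described by
\[
\lceil0.51t\rceil+\lceil\log(12t)\rceil\leq0.51t+\log t+6
\]
bits. This description is layer $0$. Layer $i$ is the pair $(e_{i^-}(\bs m'),e_i(\bs m'))$, which fits in $11$ bits because $45^2\leq2^{11}$. Receiver $i$ knows the shift, and hence $m'_{i^-}$ and $m'_{i^+}$. From layer $i$ it finds both digits of $m_i'$, and then $m_i$. So this is a layered pad with the stated lengths.

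\emph{The lower bound:} A generalized one-time pad with $y_i\leq11$ leaves at least one bit of every message to its conventional code. Fixing all the other bits gives a conventional code of $y_0$ bits for one-bit messages. The preimage of a codeword is decodable, and so is its projection on each cycle.

A decodable subset of $\{0,1\}^5$ for one cycle has at most five points \cite{AHLSW}. We recall the entropy proof; compare \cite{BKL}. Let $\bs Y$ be uniform on the set, so that each $Y_i$ is a function of its two neighbors. Then $H(Y_1,Y_2,Y_3)\leq2$ and $H(Y_2,Y_3,Y_4)\leq2$. Since $H(\bs Y)=H(Y_1,\ldots,Y_4)$, submodularity gives $H(\bs Y)+H(Y_2,Y_3)\leq4$. Also $H(\bs Y)=H(Y_2,Y_3,Y_5)\leq H(Y_2,Y_3)+1$. Hence $H(\bs Y)\leq5/2<\log6$.

Each codeword therefore has at most $5^{t/5}$ preimages, and $y_0\geq\frac t5\log\frac{32}5\geq0.53t$.\qed

\subsection{Proof of Theorem \ref{thm:layer}}

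Take $c$ and $(a,b,\bs q)$ from Lemma~\ref{lem:thick}, and write $A=A^c$. For each $\bs m=(u,v)$ we select a point of $A$, one coordinate at a time. Each step applies Lemma~\ref{lem:hit}(a) to at most $|\mathcal M|\leq2^{2^h}$ sets.

\emph{Shifting $u$:} For each $u$, the set of $\xi\in\mathcal U$ for which $A_{u+\xi}$ is $(b,\bs q)$-thick has density at least $2^{-a}$. Some $B_U\subseteq\mathcal U$ with $|B_U|\leq2^{a+h}$ meets all these sets. Choose such a $\xi(u)\in B_U$, depending on $u$ only, and put $u'=u+\xi(u)$.

\emph{Shifting $v$:} For each $\bs m$, the set of $\zeta\in\mathcal V$ for which $A_{u',v+\zeta}$ is $\bs q$-thick has density at least $2^{-b}$. Some $B_V\subseteq\mathcal V$ with $|B_V|\leq2^{b+h}$ meets all these sets. Choose such a $\zeta(\bs m)\in B_V$ and put $v'=v+\zeta(\bs m)$.

\emph{Choosing key values:} Let $j=0,\ldots,s$ in turn. Suppose that functions $\kappa_0,\ldots,\kappa_{j-1}$ have been chosen so that, for every $\bs m$, the section of $A$ at $(u',v',\kappa_0(\bs m),\ldots,\kappa_{j-1}(\bs m))$ is $(q_j,\ldots,q_s)$-thick. For each $\bs m$, the values in $\mathcal K_j$ at which the next section is $(q_{j+1},\ldots,q_s)$-thick have density at least $2^{-q_j}$. Some $B_j\subseteq\mathcal K_j$ with $|B_j|\leq2^{q_j+h}$ meets all these sets. Choose such a value $\kappa_j(\bs m)\in B_j$.

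After the last step we have
\begin{equation}
\label{eq:inA}
\big(u',v',\kappa_0(\bs m),\ldots,\kappa_s(\bs m)\big)\in A^c\qquad\text{for every }\bs m\in\mathcal M .
\end{equation}
Let $f_*(u)$ be the index of $\xi(u)$ in $B_U$. Let $f_0(\bs m)$ consist of the indices of $\zeta(\bs m)$ in $B_V$ and of $\kappa_0(\bs m)$ in $B_0$. For $j\in[s]$, let $f_j(\bs m)$ be the index of $\kappa_j(\bs m)$ in $B_j$.

From its layers, receiver $i$ learns the whole shift $\bs\tau=(\xi(u),\zeta(\bs m))\in\mathcal M$ and the values $\kappa_{T_i}(\bs m)$. By \eqref{eq:inA},
\[
g_i\big(c,(\bs m+\bs\tau)_{S_i},\kappa_{T_i}(\bs m)\big)-\tau_i=m_i .
\]
So these functions form a layered pad.

It remains to count bits. An index in $B_j$ takes at most $\min\{q_j+h,\lceil l_{k_j}\rceil\}$ bits, since $B_j\subseteq\mathcal K_j$. This proves the bound on $x_j$ for $j\in[s]$. By Lemma~\ref{lem:thick},
\begin{align*}
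\|\bs x\|&\leq a+b+\|\bs q\|+dh\leq l+\log\frac1p+\Delta,\\
x_0&\leq b+h+\lceil l_{k_0}\rceil\leq l_{k_0}+\lambda+\log\frac1p+(d+1)h+2 .
\end{align*}
Finally, $(d+1)h+2\leq\Delta$ because $(d-1)h\geq1$.\qed

\subsection{Proof of Theorem \ref{thm:general}}

By Lemma~\ref{lem:cone}(a), a zero-error, perfectly secure code has $(\bs l,\bs l_k,l)\in\mathcal Q$. Since $\mathcal Q$ is a closed cone, every $(\bs r,\bs r_k)\in\Rs$ has $(\bs r,\bs r_k,1)\in\mathcal Q$. The other inclusion follows from Lemma~\ref{lem:cone}(b) with $\rho=1$ and Remark~\ref{rem:pad}.\qed

\subsection{Proof of Theorem \ref{thm:var}}

We use the bound $\Ex[2^{-\imath}]\leq\sum_{u,v,c}P(u,v)P(c|u)=1$.

\subsubsection{Proof of part (a)}
By Theorem~\ref{thm:general}, the point $(\bs r,\bs r_k,1)$ lies outside the closed set $\mathcal Q$. Choose $\gamma>0$ so that no point of $\mathcal Q$ is within $3\gamma$ of it in every entry. Take a code whose rate vector is within $\gamma$ of $(\bs r,\bs r_k)$. If it were $(\gamma l,2^{-\gamma l})$-good, Lemma~\ref{lem:cone}(a), after division by $l$, would give such a point. Hence
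\[
\Pc\leq2^{-\gamma l}+\Pr[\imath>\gamma l].
\]
The event $\{P(c|u,v)>2^{\gamma l}P(c|u)\}$ has probability at most $2^{-\gamma l}$ under $P_VP_{UC}$. So $\Pr[\imath>\gamma l]\leq\delta+2^{-\gamma l}$, which gives the first bound.

For the second, $\Ex[2^{-\imath}]\leq1$ implies $\Ex[\phi(\imath)]\leq I$. By convexity and $l\geq1$, we have $\phi(x)\geq\phi(\gamma l)\geq l\phi(\gamma)$ for $x>\gamma l$. Markov's inequality gives $\Pr[\imath>\gamma l]\leq I/(\phi(\gamma)l)$.

\subsubsection{Proof of part (b)}
A perfectly secure code with $\Pc>0$ is $(0,\Pc)$-good. If it has the prescribed lengths, Lemma~\ref{lem:cone}(a) and monotonicity show that $\eta=\frac1N\log\frac1{\Pc}$ belongs to the set on the right-hand side. Such codes exist, since the receivers may simply guess. So this closed set is non-empty and has a minimum $\eta^*$, and $P_N\leq2^{-N\eta^*}$.

For the reverse inequality we let the receivers guess some bits, as in the connection between strong converses and edge removal \cite{KK}. Apply Lemma~\ref{lem:cone}(b) to $(\bs r,\bs r_k+\eta^*\bs e_0,1+\eta^*)$. Delete just enough bits from each layer $j\in\{0,\ldots,s\}$ to leave at most $Nr_{k_j}$. Then delete further bits, if necessary, until at most $N$ remain in total. At most $N\eta^*+o(N)$ bits are deleted. Padding the shortened layers as in \eqref{eq:pad} gives a perfectly secure code with the prescribed lengths. Let all receivers replace the deleted bits by their most probable joint value. Then $\Pc\geq2^{-N\eta^*-o(N)}$.

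\subsubsection{Proof of part (c)}
Suppose that $(\bs r,\bs r_k+\lambda\bs e_0)\in\Rs$, and take the layered pads given by Theorem~\ref{thm:general} and Lemma~\ref{lem:cone}(b). Leave $\min\{x_0,\lceil N\lambda\rceil\}$ bits of layer $0$ unpadded. The resulting zero-error code has $I\leq\lceil N\lambda\rceil$ and uses at most $Nr_{k_0}+o(N)$ bits of common key. Appending unused bits to the keys and the broadcast gives the required sequence.

Conversely, take one code of the sequence, with $\Pc>0$. Since $-\imath\leq2^{-\imath}$,
\[
\Pc\cdot\Ex[\imath\,|\,\hat{\bs M}=\bs M]=I+\Ex\big[-\imath\cdot\mathbf 1\{\hat{\bs M}\neq\bs M\}\big]\leq I+1 .
\]
Put $\lambda'=(I+2)/\Pc$ and repeat the code $N$ times. Given that all copies are decoded correctly, their leakage densities are i.i.d.\ with mean less than $\lambda'$. By the law of large numbers, the repeated code is $(N\lambda',\Pc^N/2)$-good for large $N$. Apply Lemma~\ref{lem:cone}(a), divide by $Nl$, and let $N\to\infty$. This gives
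\[
\Big(\frac{\bs l}{l},\ \frac{\bs l_k}{l}+\frac{\lambda'-\log\Pc}{l}\,\bs e_0,\ 1-\frac{\log\Pc}{l}\Big)\in\mathcal Q .
\]
Along the sequence, $\limsup\lambda'/l\leq\lambda$ and $\log\Pc\to0$. Since $\mathcal Q$ is closed and monotone, $(\bs r,\bs r_k+\lambda\bs e_0,1)\in\mathcal Q$. Theorem~\ref{thm:general} completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:thick}}

\emph{Density and thickness:} Let $\chi_{\bs w}(A)$ be $1$ if $A$ is $\bs w$-thick, and $0$ otherwise. Every $\theta\in[0,1]$ satisfies
\[
\theta\leq\sum_{n\in\mathbb N:\ 2^{-n}\leq\theta}2^{-n}.
\]
Indeed, if $\theta>0$ and $n_0$ is the least index in the sum, then the sum equals $2^{1-n_0}\geq\theta$. Take $\theta$ to be the fraction of $z$ for which $A_z$ is $\bs w$-thick. By the definition of thickness,
\begin{equation}
\label{eq:step}
\Ex_z\,\chi_{\bs w}(A_z)\leq\sum_{n\in\mathbb N}2^{-n}\chi_{(n,\bs w)}(A),
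\end{equation}
where $\Ex_z$ is the uniform average. Since $\mu(A)=\Ex_z\,\mu(A_z)$, induction on the number of factors gives
\begin{equation}
\label{eq:density}
\mu(A)\leq\sum_{\bs w}2^{-\|\bs w\|}\chi_{\bs w}(A).
\end{equation}
We also use the fact that, for non-negative numbers,
\begin{equation}
\label{eq:min}
\min\Big\{\sum_n\alpha_n,\ \omega\Big\}\leq\sum_n\min\{\alpha_n,\omega\}.
\end{equation}

\emph{Using reliability and secrecy together:} Fix $u$, $v$ and $c$. Given $(U,V)=(u,v)$, consider the probability that $C=c$, all receivers are correct, and $\imath\leq\lambda$. It is at most $\mu(A^c_{u,v})$, because $\bs K$ is uniform and must lie in $A^c_{u,v}$. It is also at most $2^\lambda P(c|u)$: it never exceeds $P(c|u,v)$, and it is zero unless $P(c|u,v)\leq2^\lambda P(c|u)$. Therefore
\begin{align*}
p&\leq\sum_c\Ex_{u,v}\min\{\mu(A^c_{u,v}),\,2^\lambda P(c|u)\}\\
&\overset{(i)}{\leq}\sum_{\bs q}\sum_c\Ex_{u,v}\Big[\chi_{\bs q}(A^c_{u,v})\min\{2^{-\|\bs q\|},\,2^\lambda P(c|u)\}\Big]\\
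&\overset{(ii)}{\leq}\sum_{b,\bs q}2^{-b}\sum_c\Ex_u\Big[\chi_{(b,\bs q)}(A^c_u)\min\{2^{-\|\bs q\|},\,2^\lambda P(c|u)\}\Big].
\end{align*}
Step $(i)$ uses \eqref{eq:density} and \eqref{eq:min}. Step $(ii)$ applies \eqref{eq:step} to the average over $v$, which is allowed because the minimum no longer depends on $v$.

Let $\Theta\subseteq\mathbb N^d$ be the set of $(a,b,\bs q)$ for which at least one of the sets $A^c$ is $(a,b,\bs q)$-thick. We bound the last sum over $c$ in two ways. It is at most $2^\lambda$, since $\sum_cP(c|u)=1$. By \eqref{eq:step}, it is also at most
\[
2^{-\|\bs q\|}\sum_c\sum_a2^{-a}\chi_{(a,b,\bs q)}(A^c)\leq\sum_{a:\,(a,b,\bs q)\in\Theta}2^{\,l-a-\|\bs q\|}.
\]
Another use of \eqref{eq:min} gives
\begin{equation}
\label{eq:key}
p\leq\sum_{(a,b,\bs q)\in\Theta}\min\big\{2^{\,l-a-b-\|\bs q\|},\ 2^{\lambda-b}\big\}.
\end{equation}

\emph{Selecting one term:} The sum of $2^{-\|\bs w\|}$ over all $\bs w\in\mathbb N^d$ in which a specified entry is at least $2^h$ equals $2^{d-2^h}$. By \eqref{eq:delta}, $2^h\geq l+\log\frac1p+2d$. So the terms of \eqref{eq:key} in which some entry is at least $2^h$ add up to at most
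\[
d\,2^{\,l+d-2^h}\leq d\,2^{-d}p\leq p/2 .
\]
There are at most $2^{dh}$ other terms, so one of them is at least $p\,2^{-dh-1}$. Both arguments of its minimum are then at least $p\,2^{-dh-1}$. Taking logarithms gives the two inequalities of the lemma.\qed

\subsection{Proof of Lemma \ref{lem:hit}}

For part (a), draw $2^{w+h}$ independent uniform points of $\mathcal Z$. They miss a given set with probability at most $(1-2^{-w})^{2^{w+h}}\leq e^{-2^h}$. Since $2^{2^h}e^{-2^h}<1$, some outcome meets all the sets.

For part (b), apply part (a) to the sets $D-\bs m$ for $\bs m\in\mathcal M$, and choose $\bs\tau(\bs m)\in B\cap(D-\bs m)$. If $D$ is decodable, broadcast the index of $\bs\tau=\bs\tau(\bs m)$ in $B$. Receiver $i$ computes $(\bs m+\bs\tau)_{S_i}$, deduces $m_i+\tau_i$, and subtracts $\tau_i$.\qed

\subsection{Proof of Lemma \ref{lem:cone}}

\subsubsection{Proof of part (a)}
A layered pad gives a conventional code of $\|\bs x\|$ bits for the augmented problem in which $Z_*,Z_0,\ldots,Z_s$ have $x_*,x_0,\ldots,x_s$ bits. The codeword is
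\[
\big(f_*(U)\oplus Z_*,\,f_0(\bs M)\oplus Z_0,\,\ldots,\,f_s(\bs M)\oplus Z_s\big).
\]
The receiver of $Z_*$ or $Z_j$ can compute the corresponding layer and remove it. The receiver of $M_i$ uses $Z_*$ and $Z_{T_i}$ to recover the layers it needs.

Now apply Theorem~\ref{thm:layer} to the $N$-fold repetition of the given code, which is $(N\lambda,p^N)$-good. We obtain $\bs x^{(N)}$ with $x_j^{(N)}\leq Nl_{k_j}+1$ for $j\in[s]$, and
\begin{align*}
x_0^{(N)}&\leq N\big(l_{k_0}+\lambda+\log\tfrac1p\big)+O(\log N),\\
\beta^+(N\bs l,\bs x^{(N)})\leq\|\bs x^{(N)}\|&\leq N\big(l+\log\tfrac1p\big)+O(\log N).
\end{align*}
Any limit point of $\bs x^{(N)}/N$ satisfies \eqref{eq:Q} for the stated triple.

\subsubsection{Proof of part (b)}
Let $\bs x$ satisfy \eqref{eq:Q}. The augmented problem with message lengths $(\lceil N\bs r\rceil,\lceil N\bs x\rceil)$ has a conventional code of at most $N\|\bs x\|+o(N)$ bits. There are at least $|\mathcal M|2^{N\|\bs x\|}$ pairs $(\bs m,\bs z)$. So some codeword $c$ has a preimage $F$ with $|F|\geq|\mathcal M|2^{-o(N)}$.

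Let $f_*(u)$ and $f_j(\bs m)$ be the outputs of the decoders of $Z_*$ and $Z_j$ when the codeword is $c$, and write $\bs f(\bs m)$ for the tuple of these outputs. Every $(\bs m,\bs z)\in F$ satisfies $\bs z=\bs f(\bs m)$. Hence $D=\{\bs m:(\bs m,\bs f(\bs m))\in F\}$ has $|F|$ elements, and its density $p$ is at least $2^{-o(N)}$.

Use these functions in the broadcast \eqref{eq:pad}. Let receiver $i$ run the decoder of $M_i$ in the augmented problem on the codeword $c$, with its layers in place of $Z_*$ and $Z_{T_i}$. This code is perfectly secure, and all receivers are correct when $\bs M\in D$. So it is $(0,p)$-good. Its lengths satisfy $l_{k_j}\leq Nr_{k_j}+1$ and $l\leq N\rho+s+2$. Theorem~\ref{thm:layer}, with $\log\frac1p=o(N)$ and $\Delta=O(\log N)$, now gives the required layered pads.\qed

\section{Conclusion}
\label{sec:conc}

We have shown that the generalized one-time pad attains the full rate region of perfectly secure index coding, which removes the multiplicative constant from the theorem of \cite{MAG}. For any pattern of independent keys, and an eavesdropper who knows a fixed set of messages, coding and encryption can likewise be separated with no loss in rate. The secure region is then determined by one conventional index coding problem with $s+2$ additional messages. The same one-shot reduction gives a strong converse, the exponent of correct decoding, and the value of leakage. These descriptions are relative to the conventional region, which is unknown in general. This cannot be avoided, since $\Rs$ determines $\mathcal R$.

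Two questions remain open. The first is whether the logarithmic factor in Theorem~\ref{thm:oneshot}(a) can be removed. The second concerns several eavesdroppers with different side information. Our argument does not cover that case, because it places the messages known to the eavesdropper first in a single order of the coordinates.

\end{document}
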